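\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ba}{\mathbf a}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mmod}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}

\title[Rado and Roth criteria over the primes]{A short proof of the Rado and Roth criteria for polynomial equations in primes}
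\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapman and Chow determined when the equation $a_1h(x_1)+\cdots+a_sh(x_s)=b$ is partition regular or density regular over the primes, for integer polynomials $h$ of degree $d$ and $s\ge(1+o(1))d^2$. We give a short proof of their theorem, with the same number of variables and with counting bounds of the same order. The new step is to apply the $W$-trick to boundedly many progressions, indexed by a Deuber set. This makes all of the variables linear at once, so that neither arithmetic regularity nor polynomial Bohr sets are needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two classical theorems describe the Ramsey properties of the equation
\begin{equation}\label{linear}
a_1n_1+\cdots+a_sn_s=0,
\end{equation}
where $s\ge3$ and the $a_i$ are non-zero integers. By a theorem of Roth \cite{Rot1954}, every set of positive upper density contains a non-constant solution precisely when $a_1+\cdots+a_s=0$. By a theorem of Rado \cite{Rad1933}, every finite colouring of $\N$ has a non-constant monochromatic solution precisely when some non-empty collection of the $a_i$ sums to zero. We call the latter requirement \emph{Rado's condition}.

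Both theorems have counterparts in the set $\cP$ of primes. Green \cite{Gre2005} introduced a Fourier-analytic transference principle in order to find three-term progressions in dense subsets of $\cP$. Li and Pan \cite{LP2012} used it to solve $x+y=z$ monochromatically in $\cP-1$, and L\^e \cite{Le2012} extended their result to all partition regular linear systems. Transference also applies in higher degree. Density theorems were obtained by Browning and Prendiville \cite{BP2017} for squares, and by Chow \cite{Cho2018} for powers of primes. Colouring theorems were obtained by Chow, Lindqvist and Prendiville \cite{CLP2021} for powers, and by Chapman and Chow \cite{CC1} for values of a general polynomial.

This paper concerns prime solutions of
\begin{equation}\label{main}
a_1h(x_1)+\cdots+a_sh(x_s)=b,
\end{equation}
where $h\in\Z[x]$ and $b\in\Z$. Write $\cP_X$ for the set of primes up to $X$. Equation \eqref{main} is \emph{partition regular over the primes} if, however $\cP$ is finitely coloured, some colour class contains a non-constant solution. It is \emph{density regular over the primes} if there is a non-constant solution in each $\cA\subseteq\cP$ with $\limsup_{X\to\infty}|\cA\cap\cP_X|/|\cP_X|>0$. A polynomial in $\Z[x]$ is \emph{intersective of the second kind} if it has a root in $(\Z/n\Z)^\times$ for every $n\in\N$.

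We give a new proof of the following result \cite[Theorem 1.1]{CC2}. The threshold $s_0(d)$, recalled in \S\ref{sec2}, is the one used there.

\begin{thm}[Chapman--Chow]\label{thmA}
Let $h\in\Z[x]$ have degree $d\ge2$, let $s\ge s_0(d)$, let $a_1,\ldots,a_s\in\Z\setminus\{0\}$, and let $b\in\Z$.
\begin{enumerate}
\item[(PR)] For \eqref{main} to be partition regular over the primes, it is necessary and sufficient that Rado's condition holds and that $b=(a_1+\cdots+a_s)m$ for some $m\in\Z$ for which $h-m$ is intersective of the second kind.
\item[(DR)] For \eqref{main} to be density regular over the primes, it is necessary and sufficient that $a_1+\cdots+a_s=b=0$.
\end{enumerate}
Here $s_0(2)=5$, $s_0(3)\le9$, and $s_0(d)\le d^2-d+2\lfloor\sqrt{2d+2}\rfloor+1$ for $d\ge4$.
\end{thm}

The proof also yields the counting version \cite[Theorem 1.4]{CC2}. Let $S(\cA)$ be the set of solutions to \eqref{main} whose coordinates are distinct elements of $\cA$.

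\begin{thm}[Chapman--Chow]\label{thmB}
Let $h,s,a_1,\ldots,a_s,b$ be as in Theorem \ref{thmA}.
\begin{enumerate}
\item[(PR)] Assume the conditions in Theorem \ref{thmA} (PR), and let $r\in\N$. For all sufficiently large $X$, every $r$-colouring of $\cP_X$ has a class $\cC$ with $|S(\cC)|\gg X^{s-d}(\log X)^{-s}$.
\item[(DR)] Assume that $a_1+\cdots+a_s=b=0$, and let $\delta>0$. For all sufficiently large $X$, every $\cA\subseteq\cP_X$ with $|\cA|\ge\delta|\cP_X|$ has $|S(\cA)|\gg X^{s-d}(\log X)^{-s}$.
\end{enumerate}
The implied constants and the thresholds for $X$ depend only on the equation and on $r$ or $\delta$.
\end{thm}

\subsection*{Methods}
The $W$-trick restricts a prime $x$ to a progression on which $h(x)=u+Mn$, where $n$ is equidistributed to small moduli. If $a_1+\cdots+a_s=0$ then one progression serves for all of the variables, since $u$ cancels. Otherwise, a common progression must lie close to a zero of $h$ at each small prime. Equidistribution fails there if the zero is repeated, as it is for $h(x)=(x-1)^2$. For this reason, the proof in \cite{CC2} linearises only a set of variables whose coefficients sum to zero. The mixed equation that remains is treated using Lucier's auxiliary polynomials \cite{Luc2006}, a second prime weight with its own restriction estimate, an arithmetic regularity lemma, and a uniform lower bound for prime polynomial Bohr sets. Prendiville's cleaving argument \cite{Pre2021} then matches the colours of the two groups of variables.

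We avoid all five of these steps by letting different variables use different progressions. We find a modulus $M$ and a set $U$ such that every class $u\bmod M$ with $u\in U$ is suitable for the $W$-trick, and every $r$-colouring of $U$ has a monochromatic solution to \eqref{linear}. The point is that $|U|$ is bounded independently of how many small primes the $W$-trick removes. This follows in a few lines from Deuber's theorem \cite{Deu1973}. After transference, we can behave as though all of the integers $u+Mn$ were coloured. We colour $n$ by the list of colours of $(u+Mn)_{u\in U}$, and finish with the theorem of Frankl, Graham and R\"odl \cite{FGR1988} on the linear equation \eqref{linear}.

The rest of the argument adapts known ideas, and we prove what we need from classical estimates. Smoothing by a Bohr set is Green's device \cite{Gre2005}. Modelling all of the colour classes and then applying a linear colouring theorem is the strategy of \cite{LP2012}, and of \cite{CLP2021} for shifted squares; in those settings a single progression suffices. Deuber sets were used by L\^e \cite{Le2012}, who found them inside the shifted primes, whereas we need them only among residue classes. Our weight is essentially that of \cite{CC2}, which descends from \cite{BP2017, Cho2018}. The restriction estimate is proved by Bourgain's method \cite{Bou1989}, applied to both an integer and a prime majorant as in \cite{Cho2018, CC2}.

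In the opposite direction, Chow, Prendiville and Vazquez \cite{CPV2026} have recently replaced transference by arithmetic regularity in a problem about dense sets of integers. We know of no earlier proof of Theorems \ref{thmA} and \ref{thmB} other than that of \cite{CC2}. We bypass, and do not reprove, the intermediate results of that paper, such as its Bohr set bound.

\subsection*{Organisation}
Section \ref{sec2} lists the results that we quote, proves the necessity of the conditions in Theorem \ref{thmA}, and reduces the rest to Theorem \ref{thmC}. The set $U$ and the weight $\nu$ are constructed in \S\ref{sec3}. After two exponential sum bounds in \S\ref{sec4}, we prove Fourier decay for $\nu$ in \S\ref{sec5} and restriction in \S\ref{sec6}. Theorem \ref{thmC} is proved in \S\ref{sec7}.

\subsection*{Notation}
The letters $p$ and $\ell$ denote primes, and $\ba=(a_1,\ldots,a_s)$. We put $[X]=\N\cap[1,X]$, $e(x)=e^{2\pi ix}$ and $e_q(x)=e(x/q)$. The distance from $x$ to $\Z$ is $\|x\|$, the divisor function is $\tau$, and $\E$ denotes an average over a finite set. A positive integer is \emph{$w$-smooth} if it has no prime factor exceeding $w$. If $f$ is a finitely supported function on $\Z$, then $\hat f(\alpha)=\sum_nf(n)e(\alpha n)$. Statements involving $\eps$ hold for each small $\eps>0$. Implied constants may always depend on $h$, $\ba$ and $\eps$. Any further dependence is shown by a subscript or stated explicitly.

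\section{Preliminaries}\label{sec2}

\subsection{Useful ingredients}

Let $T=T(d)$ be the least positive integer such that
\begin{equation}\label{meanvalue}
\int_0^1\Big|\sum_{z\le Z}e(\alpha g(z))\Big|^{2T}\dd\alpha\ll_g Z^{2T-d+\eps}
\end{equation}
for all $g\in\Z[z]$ of degree $d$, and put $s_0(d)=2T+1$. The diagonal contribution to \eqref{meanvalue} shows that $T\ge d$. Hua's lemma \cite{Hua1938} gives $T(2)\le2$ and $T(3)\le4$, and Wooley's argument \cite[proof of Corollary 14.7]{Woo2019} gives $T(d)\le d(d-1)/2+\lfloor\sqrt{2d+2}\rfloor$; see \cite[\S3]{CC1}. As in \cite{CC2}, these known bounds account for the last sentence of Theorem \ref{thmA}. They play no further role.

Our combinatorial inputs concern only the linear equation \eqref{linear}. The first is \cite[Theorems 1 and 2]{FGR1988}.

\begin{thm}[Frankl--Graham--R\"odl]\label{FGR}
Let $r\in\N$ and $\delta>0$, and let $N$ be large in terms of $\ba$, $r$ and $\delta$.
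\begin{enumerate}[\upshape(i)]
\item Under Rado's condition, every $r$-colouring of $[N]$ has a class containing $\gg_r N^{s-1}$ solutions to \eqref{linear}.
\item If $a_1+\cdots+a_s=0$, then every subset of $[N]$ of size at least $\delta N$ contains $\gg_\delta N^{s-1}$ solutions to \eqref{linear}.
\end{enumerate}
\end{thm}

The second is \cite[S\"atze 2.1 and 3.1]{Deu1973}; see also \cite[Theorems 2.2 and 2.5]{San2019}.

\begin{thm}[Deuber]\label{Deuber}
Assume Rado's condition, and let $r\in\N$. There exist $m,t,c\in\N$, depending only on $\ba$ and $r$, with the following property. If $y_1,\ldots,y_m\in\N$ and the set
\begin{equation}\label{mpc}
\Big\{cy_i+\sum_{j>i}\lambda_jy_j:\ i\in[m],\ \lambda_j\in\Z,\ |\lambda_j|\le t\Big\}
\end{equation}
lies in $\N$, then every $r$-colouring of this set has a monochromatic solution to \eqref{linear}.
\end{thm}

The analytic inputs are also classical. Parts (i) and (ii) of the next lemma are \cite[Lemma 2.4 and Theorem 7.1]{Vau1997}. Part (iii) is \cite[Theorem 7.2]{Vau1997}, with the main term bounded by \cite[Theorems 7.1 and 7.3]{Vau1997}.

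\begin{lemma}\label{Weyl}
Let $g(z)=g_dz^d+\cdots+g_0\in\Z[z]$ have degree $d$, let $Z\ge1$, and put $G(\alpha)=\sum_{z\le Z}e(\alpha g(z))$. Let $q\in\N$ and $a\in\Z$ be coprime.
\begin{enumerate}[\upshape(i)]
\item If $|g_d\alpha-a/q|\le q^{-2}$, then $G(\alpha)\ll Z^{1+\eps}(q^{-1}+Z^{-1}+qZ^{-d})^{2^{1-d}}$.
\item If $(q,g_1,\ldots,g_d)=1$, then $\sum_{z\bmod q}e_q(g(z))\ll q^{1-1/d+\eps}$, uniformly in $g$.
\item With $Q=q+Z^d|q\alpha-a|$, we have $G(\alpha)\ll_g ZQ^{\eps-1/d}+Q$.
\end{enumerate}
\end{lemma}

For the primes, we use the Siegel--Walfisz theorem \cite[Corollary 5.29]{IK2004} and Hua's minor arc estimate \cite[Theorem 10]{Hua1965}.

\begin{lemma}\label{primes}
Let $A\ge1$ and $t\ge2$, and let $W\in\N$ and $v\in\Z$ be coprime.
\begin{enumerate}[\upshape(i)]
\item Uniformly in $W$ and $v$,
\[
\#\{p\le t:p\equiv v\mmod W\}=\frac1{\varphi(W)}\int_2^t\frac{\dd x}{\log x}+O_A\big(t(\log t)^{-A}\big).
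\]
\item There is $B_0=B_0(d,A)>0$ with the following property. Suppose that $\Theta\in\R[x]$ has degree $d$, and that its leading coefficient is a reduced fraction whose denominator $q$ satisfies $(\log t)^{B_0}<q\le t^d(\log t)^{-B_0}$. Then
\[
\sum_{\substack{p\le t\\ p\equiv v\mmod W}}e(\Theta(p))\ll_{A,W}t(\log t)^{-A}.
\]
\end{enumerate}
\end{lemma}

\subsection{Necessary conditions}
This direction is standard, and we include it for completeness; compare \cite{Lef1991} and \cite[\S2]{CC2}.

\begin{lemma}\label{necessity}
The conditions in both parts of Theorem \ref{thmA} are necessary.
\end{lemma}

\begin{proof}
Put $\Sigma=a_1+\cdots+a_s$, and suppose that \eqref{main} is partition regular over the primes. Given $n\in\N$, give each prime factor of $n$ its own colour, and colour the other primes by their residues modulo $n$. A non-constant monochromatic solution provides $x$ coprime to $n$ with $\Sigma h(x)\equiv b\mmod n$.

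If $\Sigma=0$ then $b=0$, and the conditions hold with $m=h(1)$. Suppose that $\Sigma\ne0$. The modulus $|\Sigma|$ shows that $b=\Sigma m$ with $m\in\Z$, and the moduli $|\Sigma|n$ show that $h-m$ is intersective of the second kind. The equation now reads $\sum_ia_i(h(x_i)-m)=0$. Fix a prime $\ell>\sum_i|a_i|$. Give each prime zero of $h-m$ its own colour. For any other prime $p$, write $h(p)-m=\ell^ky$ with $\ell\nmid y$, and colour $p$ by $y\bmod\ell$. In a non-constant monochromatic solution, let $I$ be the set of indices at which $k$ is least. Then $\ell$ divides $\sum_{i\in I}a_i$, so this sum vanishes.

Now suppose that \eqref{main} is density regular over the primes, and let $x\in\N$. For each $\ell>x$, the primes congruent to $x$ modulo $\ell$ have positive relative density, so $\ell\mid\Sigma h(x)-b$. Hence $\Sigma h(x)=b$ for all $x\in\N$, which forces $\Sigma=b=0$.
\end{proof}

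\subsection{The homogeneous equation}
Let $R(\cA)$ count all solutions in $\cA^s$ to
\begin{equation}\label{homog}
a_1h(x_1)+\cdots+a_sh(x_s)=0.
\end{equation}

\begin{thm}\label{thmC}
Let $h\in\Z[x]$ have degree $d\ge2$ and leading coefficient $c_h>0$, and let $s\ge2T+1$. Let $r\in\N$ and $0<\delta\le1$, and let $X$ be large in terms of $h$, $\ba$, $r$ and $\delta$.
\begin{enumerate}
\item[(PR)] If Rado's condition holds and $h$ is intersective of the second kind, then every $r$-colouring of $\cP_X$ has a class $\cC$ with $R(\cC)\gg_r X^{s-d}(\log X)^{-s}$.
\item[(DR)] If $a_1+\cdots+a_s=0$, then every $\cA\subseteq\cP_X$ with $|\cA|\ge\delta|\cP_X|$ has $R(\cA)\gg_\delta X^{s-d}(\log X)^{-s}$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB} given Theorem \ref{thmC}]
Replacing $h$ by $\pm(h-m)$ in case (PR), and by $\pm h$ in case (DR), puts us in the setting of Theorem \ref{thmC}. Write $G(\alpha)=\sum_{x\le X}e(\alpha h(x))$. By H\"older's inequality, \eqref{meanvalue} and $T\ge d$, the number of solutions to \eqref{homog} in $[X]^s$ with two equal coordinates is
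\[
\ll X\int_0^1|G|^{s-2}\le X^{s-2T}\Big(\int_0^1|G|^{2T}\Big)^{1-1/(2T)}\ll X^{s-d-1/2+\eps}.
\]
Discarding these proves Theorem \ref{thmB}. Together with Lemma \ref{necessity}, this proves Theorem \ref{thmA}.
\end{proof}

From now on, $h$ and $\ba$ are fixed as in Theorem \ref{thmC}.

\section{Linearisation and the \texorpdfstring{$W$}{W}-trick}\label{sec3}

\subsection{The \texorpdfstring{$W$}{W}-trick}
Let $w\ge2$ and $\Pi=\prod_{\ell\le w}\ell$. We first name the progressions on which $h$ behaves linearly at all primes up to $w$.

\begin{defn}
A \emph{$w$-chart} is a tuple $\fc=(W,v,M,u)$ of integers such that $W$ and $M$ are positive and $w$-smooth, $\Pi\mid W$, $(v,W)=1$, and
\[
g(z)=\frac{h(Wz+v)-u}{M}
\]
is an integer polynomial whose reduction modulo each $\ell\le w$ has degree exactly one.
\end{defn}

For distinct integers $x$ and $y$, the integer $(g(x)-g(y))/(x-y)$ is congruent modulo $\Pi$ to the linear coefficient of $g$, and so is coprime to $\Pi$. Therefore
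\begin{equation}\label{permute}
g\text{ permutes }\Z/q\Z\text{ whenever }q\text{ is $w$-smooth}.
\end{equation}

\begin{lemma}\label{charts}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item Let $k\in\N$ and $(v,\Pi)=1$, and suppose that $\ell^k\nmid h'(v)$ for all $\ell\le w$. Then $(\Pi^k,v,M,h(v))$ is a $w$-chart for some $M$.
\item Let $(W,v,M,u)$ be a $w$-chart, let $M'$ be a $w$-smooth multiple of $M$, and let $u'\equiv u\mmod M$. Then $(W',v',M',u')$ is a $w$-chart for some $W'$ and $v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $W=\Pi^k$, $D=(W,h'(v))$ and $M=WD$. By Taylor's formula, $g(0)=0$, the linear coefficient of $g$ is $h'(v)/D$, and the higher coefficients are multiples of $W/D$. The hypothesis ensures that $h'(v)/D$ is coprime to $\Pi$ and that $\Pi\mid W/D$.

(ii) Write $M'=Mq$ and $u'=u+Mj$. By \eqref{permute}, there is $z_0\in\Z$ with $g(z_0)\equiv j\mmod q$. Take $W'=Wq$ and $v'=Wz_0+v$, which are coprime. The associated polynomial is $(g(qz+z_0)-j)/q$. Its constant term is an integer, and for $i\ge1$ its coefficient of $z^i$ is $q^{i-1}$ times that of $g(z+z_0)$. It therefore has degree exactly one modulo each $\ell\le w$.
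\end{proof}

The next proposition is the main new step, and the only place where the proof of Theorem \ref{thmC} uses intersectivity. Note that $K$ does not depend on $w$.

\begin{prop}[A Ramsey family of charts]\label{family}
Assume Rado's condition, let $h$ be intersective of the second kind, and let $r\in\N$. There is $K=K(\ba,r)$ such that, for every $w\ge2$, there exist $M\in\N$ and $U\subseteq\N$ with $|U|\le K$ and the following properties.
\begin{enumerate}[\upshape(i)]
\item Every $r$-colouring of $U$ has a monochromatic solution to \eqref{linear}.
\item For every $u\in U$, there is a $w$-chart of the form $(W_u,v_u,M,u)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $m,t,c$ from Theorem \ref{Deuber}, and put $K=m(2t+1)^{m-1}$. For $i=1,\ldots,m$ in turn, we construct a $w$-chart $(W_i,v_i,M_i,h(v_i))$ with
\[
cM_1\cdots M_{i-1}\mid h(v_i).
\]
To do so, let $n=c\Pi M_1\cdots M_{i-1}$, and choose $v_i$ coprime to $n$ with $n\mid h(v_i)$. After adding a multiple of $n$ to $v_i$, we may assume that $h'(v_i)\ne0$. Lemma \ref{charts}(i), with $k$ large, then supplies the chart.

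Put $M=M_1\cdots M_m$. Choose $y_m,\ldots,y_1\in\N$, in that order, such that
\[
y_i\equiv h(v_i)/c\mmod M,\qquad y_i>t(y_{i+1}+\cdots+y_m).
\]
Let $U$ be the set \eqref{mpc}. Then $U\subseteq\N$ and $|U|\le K$, and (i) holds by Theorem \ref{Deuber}. Since $M_i\mid y_j$ whenever $j>i$, each element $cy_i+\sum_{j>i}\lambda_jy_j$ of $U$ is congruent to $h(v_i)$ modulo $M_i$. So (ii) follows from Lemma \ref{charts}(ii).
\end{proof}

\subsection{The weight function}\label{weight}
Adding a multiple of $W$ to $v$ translates the argument of $g$. We may therefore assume, for every chart from now on, that $v\ge2$ and that all coefficients of $g$ are positive. Then $h'$ is positive and increasing on $[v,\infty)$.

Fix a $w$-chart $\fc=(W,v,M,u)$ until the end of \S\ref{sec6}. Let $N\in\N$ be large in terms of $w$, $\fc$ and any other fixed parameters, and put $L=\log N$. Define $Y>v$ and $Z>0$ by
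\[
h(Y)=u+MN,\qquad Y=WZ+v,
\]
so that $g(Z)=N$ and $Y\asymp_\fc Z\asymp_\fc N^{1/d}$. Write $n(x)=(h(x)-u)/M$. The \emph{weight} of $\fc$ is the function $\nu:\Z\to[0,\infty)$ given by
\[
\nu(n(p))=\frac{\varphi(W)}{M}h'(p)\log p\qquad(v<p\le Y,\quad p\equiv v\mmod W),
\]
and by zero elsewhere. It is supported on $g([Z])\subseteq[N]$, and
\begin{equation}\label{sup}
\|\nu\|_\infty\ll_\fc NL/Z.
\end{equation}
By our conventions, implied constants without a subscript are independent of $w$ and $\fc$.

\section{Exponential sums}\label{sec4}

For coprime $q\in\N$ and $a\in\Z$, let $\sigma(q,a)$ be the average of $e_q(ag(z))$ over those $z\bmod q$ for which $(Wz+v,q)=1$. Note that $\sigma(1,a)=1$.

\begin{lemma}\label{complete}
We have $\sigma(q,a)\ll q^{\eps-1/d}$. If $(q,\Pi)>1$, then $\sigma(q,a)=0$.
\end{lemma}

\begin{proof}
Write $q=q'q''$, where $q'$ is $w$-smooth and $(q'',\Pi)=1$. By the Chinese remainder theorem, $\sigma(q,a)=\sigma(q',a')\sigma(q'',a'')$ for some $a'$ and $a''$ coprime to $q'$ and $q''$ respectively. The condition $(Wz+v,q')=1$ always holds, so \eqref{permute} gives $\sigma(q',a')=0$ if $q'>1$.

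Now let $(q,\Pi)=1$. Then $W$ and $M$ are invertible modulo $q$. Choose $a^*$ with $a^*M\equiv a\mmod q$. Substituting $x=Wz+v$ and applying M\"obius inversion, we obtain
\[
\varphi(q)|\sigma(q,a)|=\Big|\sum_{\substack{x\bmod q\\(x,q)=1}}e_q(a^*h(x))\Big|\le\sum_{k\mid q}\frac1k\Big|\sum_{y\bmod q}e_q(a^*h(ky))\Big|.
\]
Let $D$ be the greatest common divisor of $q$ and the non-constant coefficients of $a^*h(ky)$. Then $D\mid c_hk^d$, so by Lemma \ref{Weyl}(ii) the inner sum is $\ll D(q/D)^{1-1/d+\eps}\ll kq^{1-1/d+\eps}$. It remains to use $\tau(q)\ll q^\eps$ and $\varphi(q)\gg q^{1-\eps}$.
\end{proof}

We measure the quality of rational approximations to $\alpha$ by
\[
H(\alpha)=\min_{q\in\N}\,(q+N\|q\alpha\|)\ge1.
\]

\begin{lemma}\label{integers}
Let $\kappa=1/(d2^{d+1})$. For all $\alpha\in\R$,
\[
\sum_{z\le Z}e(\alpha g(z))\ll_\fc Z\big(H(\alpha)^{\eps-1/d}+N^{-\kappa}\big).
\]
\end{lemma}

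\begin{proof}
Let $g_d$ be the leading coefficient of $g$. Dirichlet's theorem gives coprime $q\le Z^{d-1/2}$ and $a$ with $|qg_d\alpha-a|\le Z^{1/2-d}$. If $q>Z^{1/2}$, then by Lemma \ref{Weyl}(i) the sum is $\ll Z^{1-2^{-d-1}}\ll_\fc ZN^{-\kappa}$. Otherwise $H(\alpha)\le qg_d+NZ^{1/2-d}\ll_\fc Z^{1/2}$. A fraction attaining the minimum in $H(\alpha)$ is necessarily reduced. Applying Lemma \ref{Weyl}(iii) to it gives the bound $O_\fc(ZH(\alpha)^{\eps-1/d}+Z^{1/2})$, which suffices.
\end{proof}

\section{Fourier decay}\label{sec5}

\begin{prop}\label{decay}
Let $A\ge1$, and let $N$ be large in terms of $w$, $\fc$ and $A$. For all $\alpha\in\R$,
\begin{align}
\hat\nu(\alpha)&\ll N\big(H(\alpha)^{\eps-1/d}+L^{-A}\big),\label{nubound}\\
\hat\nu(\alpha)-\widehat{1_{[N]}}(\alpha)&\ll w^{-1/(2d)}N.\label{nudecay}
\end{align}
The implied constants do not depend on $w$, $\fc$ or $A$.
\end{prop}

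Both bounds come from one approximation, which covers the major and minor arcs together.

\begin{lemma}\label{approx}
Let $A\ge1$ and $B=B_0(d,A+2)+2d(A+2)$, and let $N$ be large in terms of $\fc$ and $A$. Suppose that $\alpha=a/q+\beta$, where $(a,q)=1$, $1\le q\le NL^{-B}$ and $|\beta|\le L^B/(qN)$. Then
\[
\big|\hat\nu(\alpha)-\sigma(q,a)\widehat{1_{[N]}}(\beta)\big|\le NL^{-A}.
\]
\end{lemma}

\begin{proof}
In this proof only, implied constants may depend on $\fc$ and $A$. We claim that, for $v\le t\le Y$,
\begin{equation}\label{Ebound}
E(t):=\sum_{\substack{v<p\le t\\p\equiv v\mmod W}}e_q(an(p))-\frac{\sigma(q,a)}{\varphi(W)}\int_v^t\frac{\dd x}{\log x}\ll\frac{YL^{-A-2}}{1+N|\beta|}.
\end{equation}

Suppose first that $q\le L^B$. Split the primes into the classes $Wz+v\bmod Wq$, on each of which $n(p)\equiv g(z)\mmod q$. Exactly $\varphi(Wq)/\varphi(W)$ of these $q$ classes are reduced, namely those with $(Wz+v,q)=1$, and the others contain $O(q)$ primes in all. Lemma \ref{primes}(i) now gives $E(t)\ll qYL^{-A-2B-2}$. This implies \eqref{Ebound}, since $q\le L^B$ and $N|\beta|\le L^B$.

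Suppose next that $q>L^B$, so that $N|\beta|\le1$. By Lemma \ref{complete}, the second term of $E(t)$ is $\ll Yq^{-1/(2d)}\le YL^{-A-2}$. The first term satisfies this bound trivially if $t\le YL^{-A-2}$. For larger $t$, we have $t^d\gg NL^{-d(A+2)}$ and $\log t\asymp L$. The polynomial $an(x)/q$ has leading coefficient $ac_h/(Mq)$, whose reduced denominator lies between $L^B/c_h$ and $MNL^{-B}$. By our choice of $B$, Lemma \ref{primes}(ii) applies with exponent $A+2$, and \eqref{Ebound} follows.

Put $\psi(t)=h'(t)(\log t)e(\beta n(t))$. On $[v,Y]$, the function $h'(t)\log t$ is increasing and $O(NL/Y)$, while $n(t)$ increases from $g(0)$ to $N$. Hence
\[
|\psi(Y)|+\int_v^Y|\psi'(t)|\dd t\ll\frac{NL}{Y}(1+N|\beta|).
\]
Partial summation and \eqref{Ebound} therefore give
\[
\hat\nu(\alpha)=\frac{\sigma(q,a)}{M}\int_v^Yh'(t)e(\beta n(t))\dd t+O(NL^{-A-1})
=\sigma(q,a)\int_{g(0)}^Ne(\beta y)\dd y+O(NL^{-A-1}).
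\]
The last integral equals $\widehat{1_{[N]}}(\beta)+O(1+N|\beta|)$. The total error is $O(NL^{-A-1})$, which is at most $NL^{-A}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
By Dirichlet's theorem, every $\alpha$ can be written as in Lemma \ref{approx}. By Lemma \ref{complete},
\[
\sigma(q,a)\widehat{1_{[N]}}(\beta)\ll\frac{q^{\eps-1/d}N}{1+N|\beta|}\le N(q+Nq|\beta|)^{\eps-1/d}\le NH(\alpha)^{\eps-1/d},
\]
which gives \eqref{nubound}. If $q=1$, then \eqref{nudecay} is immediate from Lemma \ref{approx}. If $q>1$, then either $\sigma(q,a)=0$ or $q>w$, so $\hat\nu(\alpha)\ll w^{-1/(2d)}N$. In this case we also have $\|\alpha\|\ge1/(2q)$, whence $|\widehat{1_{[N]}}(\alpha)|\le q\le NL^{-B}$, and \eqref{nudecay} follows again.
\end{proof}

\section{Restriction estimates}\label{sec6}

Let $P$ be the least prime exceeding $2N\sum_i|a_i|$, so that $P\asymp N$. Let $\Gamma$ be the subgroup of $\R/\Z$ of order $P$. For $j\in[P]$, write $f^*(j)$ for the $j$th largest of the numbers $|\hat f(\alpha)|/N$ with $\alpha\in\Gamma$. We state the restriction estimate in terms of this rearrangement.

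\begin{prop}\label{restriction}
Let $N$ be large in terms of $w$, $\fc$ and $\eps$. If $0\le f\le\nu$, then
\[
f^*(j)\ll j^{\eps-1/(2T)}\qquad(j\in[P]).
\]
The implied constant does not depend on $w$ or $\fc$.
\end{prop}

The next two lemmas are a form of Bourgain's argument \cite{Bou1989}.

\begin{lemma}\label{pairs}
If $\Omega\subseteq\Gamma$ has size $j\le\sqrt N$, then $\sum_{\alpha,\alpha'\in\Omega}H(\alpha-\alpha')^{-1}\ll j^{1+\eps}$.
\end{lemma}

\begin{proof}
The pairs with $H(\alpha-\alpha')>j$ contribute at most $j$. For $1\le Q\le j$, let $V(Q)$ count the pairs with $H(\alpha-\alpha')\le Q$. By dyadic decomposition, it suffices to prove that $V(Q)\ll_kQj^{1+2/k}$ for each integer $k\ge2$.

Put $m_0=\lceil N/(6Q)\rceil$ and $D(n)=\sum_{\alpha\in\Omega}e(\alpha n)$, and let $\tau_Q(n)=\#\{q\in[Q]:q\mid n\}$. If $H(\theta)\le Q$, then $\|q\theta\|\le Q/N$ for some $q\le Q$. For this $q$, the real part of $e(mq\theta)$ is at least $1/2$ whenever $0\le m<m_0$. Hence
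\begin{align*}
V(Q)&\le\frac4{m_0^2}\sum_{q\le Q}\ \sum_{\alpha,\alpha'\in\Omega}\Big|\sum_{0\le m<m_0}e(mq(\alpha-\alpha'))\Big|^2\\
&\le\frac4{m_0}\sum_{q\le Q}\ \sum_{|m|<m_0}|D(mq)|^2
\ll\frac QN\sum_{0\le n\le N}\tau_Q(n)|D(n)|^2.
\end{align*}
The term $n=0$ in the last sum is at most $Qj^2\le Nj$. For the other terms, we have $|D(n)|\le j$, Parseval's identity gives $\sum_{n\in[N]}|D(n)|^2\le Pj$, and the divisor bound gives
\[
\sum_{n\in[N]}\tau_Q(n)^k\le\sum_{q_1,\ldots,q_k\le Q}\frac{N}{\operatorname{lcm}(q_1,\ldots,q_k)}\le N\sum_{m\le Q^k}\frac{\tau(m)^k}m\ll_kNQ.
\]
By H\"older's inequality,
\[
\sum_{n\in[N]}\tau_Q(n)|D(n)|^2\ll_k(j^2NQ)^{1/k}(Nj)^{1-1/k}\le Nj^{1+2/k}.\qedhere
\]
\end{proof}

\begin{lemma}\label{large}
Let $0\le f\le\omega$, where $\omega$ is supported on $[N]$. Suppose that $C,\eta>0$ satisfy
\[
|\hat\omega(\alpha)|\le CN\big(H(\alpha)^{\eps-1/d}+\eta\big)\qquad(\alpha\in\R).
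\]
Then $f^*(j)\ll Cj^{\eps-1/(2d)}$ whenever $1\le j\le\min\{\sqrt N,1/\eta\}$.
\end{lemma}

\begin{proof}
Let $\Omega\subseteq\Gamma$ consist of $j$ frequencies at which $|\hat f|$ is largest. Choose $\xi_\alpha$ of modulus one with $\xi_\alpha\hat f(\alpha)=|\hat f(\alpha)|$. By the Cauchy--Schwarz inequality,
\[
(jNf^*(j))^2\le\Big(\sum_n\omega(n)\Big|\sum_{\alpha\in\Omega}\xi_\alpha e(\alpha n)\Big|\Big)^2\le\hat\omega(0)\sum_{\alpha,\alpha'\in\Omega}|\hat\omega(\alpha-\alpha')|.
\]
As $\eta\le1/j$, we have $\hat\omega(0)\le2CN$. Jensen's inequality and Lemma \ref{pairs} now give
\[
f^*(j)^2\le2C^2\Big(\big(\E_{\alpha,\alpha'\in\Omega}H(\alpha-\alpha')^{-1}\big)^{1/d-\eps}+\frac1j\Big)\ll C^2j^{2\eps-1/d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{restriction}]
It is enough to obtain the exponent $2\eps-1/(2T)$. Recall that $T\ge d$. There are three ranges of $j$.

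If $j\le L^{2/\eps}$, apply Lemma \ref{large} with $\omega=\nu$. By \eqref{nubound}, we may take $C\ll1$ and $\eta=L^{-2/\eps}$.

If $L^{2/\eps}<j\le N^\kappa$, apply Lemma \ref{large} with $\omega=\|\nu\|_\infty1_{g([Z])}$. By \eqref{sup} and Lemma \ref{integers}, for large $N$ we may take $C=L^2\le j^\eps$ and $\eta=N^{-\kappa}$.

Finally, let $j>N^\kappa$. Since $P>TN$, two sums of $T$ elements of $[N]$ are congruent modulo $P$ only if they are equal. Orthogonality, \eqref{meanvalue} and \eqref{sup} thus give
\[
jf^*(j)^{2T}\le N^{-2T}\sum_{\alpha\in\Gamma}|\hat f(\alpha)|^{2T}\ll_\fc PN^{-2T}\|\nu\|_\infty^{2T}Z^{2T-d+\kappa\eps}\ll_\fc L^{2T}N^{\kappa\eps/d}.
\]
For large $N$, it follows that $jf^*(j)^{2T}\le N^{\kappa\eps}\le j^\eps$.
\end{proof}

\section{The transference principle}\label{sec7}

For functions supported on $(-N,2N]$, define
\[
\Phi(f_1,\ldots,f_s)=\sum_{a_1n_1+\cdots+a_sn_s=0}f_1(n_1)\cdots f_s(n_s),\qquad
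\|f\|_*=\Big(\sum_{j\in[P]}f^*(j)^s\Big)^{1/s}.
\]
On this range, \eqref{linear} is equivalent to the corresponding congruence modulo $P$. Multiplication by $a_i$ permutes $\Gamma$, so H\"older's inequality gives
\begin{equation}\label{control}
|\Phi(f_1,\ldots,f_s)|=\frac1P\Big|\sum_{\alpha\in\Gamma}\prod_{i=1}^s\hat f_i(a_i\alpha)\Big|\le N^{s-1}\prod_{i=1}^s\|f_i\|_*.
\end{equation}

\begin{lemma}[Dense models]\label{model}
Let $r\in\N$ and $\eta>0$. There is $w=w(h,\ba,r,\eta)$ such that the following holds for every $w$-chart, once $N$ is large in terms of these data. Suppose that the weight of the chart is written as $\nu=f_1+\cdots+f_r$, with each $f_k\ge0$. Then there are functions $F_1,\ldots,F_r\ge0$, supported on $(-N,2N]$, such that
\begin{enumerate}[\upshape(i)]
\item $\sum_nF_k(n)=\sum_nf_k(n)$ for each $k$;
\item $\|F_k\|_*\le\|f_k\|_*\ll1$ and $\|f_k-F_k\|_*\le\eta$ for each $k$;
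\item $F_1+\cdots+F_r$ is at most $2$ everywhere, and at least $1/4$ on $[N]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J\in\N$ be a parameter. For each $k$, take $J$ frequencies in $\Gamma$ at which $|\hat f_k|$ is largest, and let $\Omega$ be the set of all frequencies chosen. Cut $(\R/\Z)^\Omega$ into cubes of side $1/J$. By the pigeonhole principle, there is $\cB\subseteq[N/2]$ such that
\[
|\cB|\ge J^{-rJ}\lfloor N/2\rfloor,\qquad\|\alpha(m-m')\|\le1/J\quad(\alpha\in\Omega,\ m,m'\in\cB).
\]
Put $F_k(n)=\E_{m,m'\in\cB}f_k(n+m-m')$. Then (i) holds, and $\hat F_k=\phi\hat f_k$, where $\phi(\alpha)=|\E_{m\in\cB}e(\alpha m)|^2$. Note that $0\le\phi\le1$, and that $1-\phi\le2\pi/J$ on $\Omega$.

Since $s\ge2T+1$, Proposition \ref{restriction} gives $f_k^*(j)^s\ll j^{-1-1/(4T)}$. Therefore $\|F_k\|_*\le\|f_k\|_*\ll1$, and
\[
\|f_k-F_k\|_*^s\le(2\pi/J)^s\|f_k\|_*^s+\sum_{j>J}f_k^*(j)^s\ll J^{-1/(4T)}.
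\]
The implied constant is independent of $w$, so we can fix $J=J(h,\ba,\eta)$ for which (ii) holds.

Next, put $I(n)=\E_{m,m'\in\cB}1_{[N]}(n+m-m')\le1$. If $n\in[N]$ then at least one of $n\pm(m-m')$ lies in $[N]$, so $I(n)\ge1/2$. By Fourier inversion and \eqref{nudecay},
\[
\Big|\sum_{k}F_k(n)-I(n)\Big|\le\big\|\hat\nu-\widehat{1_{[N]}}\big\|_\infty\int_0^1\phi(\alpha)\dd\alpha\ll\frac{w^{-1/(2d)}N}{|\cB|}\ll J^{rJ}w^{-1/(2d)}.
\]
We now choose $w$ so large that the left side is at most $1/4$. This gives (iii).
\end{proof}

Let $(f^{(1)},F^{(1)}),\ldots,(f^{(s)},F^{(s)})$ be any $s$ of the pairs $(f_k,F_k)$ produced by this lemma. They may come from different charts, provided that $N$ and $\eta$ are the same. Replacing one function at a time, we deduce from \eqref{control} and (ii) that
\begin{equation}\label{transfer}
\Phi(f^{(1)},\ldots,f^{(s)})=\Phi(F^{(1)},\ldots,F^{(s)})+O(\eta N^{s-1}),
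\end{equation}
where the implied constant depends only on $h$ and $\ba$.

\begin{proof}[Proof of Theorem \ref{thmC} (PR)]
We choose the parameters in the following order. Take $K$ from Proposition \ref{family}. Let $\eta>0$ be small in terms of $h$, $\ba$ and $r$. Take $w$ from Lemma \ref{model}. Then take $M$, $U$ and the charts $(W_u,v_u,M,u)$ from Proposition \ref{family}. All of these depend only on $h$, $\ba$ and $r$.

Let $X$ be large, and let $\cP_X=\cC_1\cup\cdots\cup\cC_r$ be a partition. Put
\[
N=\lfloor(h(X)-\max U)/M\rfloor\asymp_rX^d,
\]
and let $\nu_u$ be the weight of the chart indexed by $u\in U$. Each $n$ in the support of $\nu_u$ comes from a prime $p\le X$ with $h(p)=u+Mn$. Splitting according to the colour of $p$, write $\nu_u=f_{u,1}+\cdots+f_{u,r}$. Let $F_{u,1},\ldots,F_{u,r}$ be the models given by Lemma \ref{model}.

By Lemma \ref{model}(iii), for each $n\in[N]$ there is a map $\chi_n:U\to[r]$ such that
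\[
F_{u,\chi_n(u)}(n)\ge\frac1{4r}\qquad(u\in U).
\]
The assignment $n\mapsto\chi_n$ colours $[N]$ with at most $r^K$ colours. By Theorem \ref{FGR}(i), there is $\chi:U\to[r]$ such that $\{n\in[N]:\chi_n=\chi\}$ contains at least $c_0N^{s-1}$ solutions to \eqref{linear}. Here $c_0>0$ depends only on $\ba$ and $r^K$, and so not on $\eta$ or $w$.

The map $\chi$ is itself an $r$-colouring of $U$. By Proposition \ref{family}(i), there are $k\in[r]$ and $u_1,\ldots,u_s\in U$ with
\[
a_1u_1+\cdots+a_su_s=0,\qquad\chi(u_1)=\cdots=\chi(u_s)=k.
\]
Thus $\Phi(F_{u_1,k},\ldots,F_{u_s,k})\ge c_0(4r)^{-s}N^{s-1}$. As $\eta$ is small, \eqref{transfer} yields
\[
\Phi(f_{u_1,k},\ldots,f_{u_s,k})\ge\tfrac12c_0(4r)^{-s}N^{s-1}.
\]

Each tuple $(n_1,\ldots,n_s)$ that contributes to the left side gives primes $p_i\in\cC_k$ with $h(p_i)=u_i+Mn_i$, and these satisfy
\[
\sum_ia_ih(p_i)=\sum_ia_iu_i+M\sum_ia_in_i=0.
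\]
Distinct tuples give distinct solutions. By \eqref{sup}, each tuple contributes $O_r((X^{d-1}\log X)^s)$. Hence
\begin{equation}\label{unweight}
R(\cC_k)\gg_r\frac{X^{d(s-1)}}{(X^{d-1}\log X)^s}=\frac{X^{s-d}}{(\log X)^s},
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC} (DR)]
Put $\gamma=(\delta/4)^d$. Let $\eta>0$ be small in terms of $h$, $\ba$ and $\delta$, and take $w$ from Lemma \ref{model} with $r=2$. Let $W=\Pi^k$. Call a reduced class $v\bmod W$ \emph{bad} if $\ell^k\mid h'(v)$ for some $\ell\le w$, and \emph{good} otherwise. As $k\to\infty$, the sets $\{x\in\Z_\ell^\times:\ell^k\mid h'(x)\}$ decrease to a finite set, so their Haar measures tend to zero. We can therefore fix $k$ such that at most $\delta\varphi(W)/4$ classes are bad. Using Lemma \ref{charts}(i), fix a chart $(W,v,M,u)$ for each good class. These finitely many charts depend only on $h$, $\ba$ and $\delta$.

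Let $X$ be large, and let $\cA\subseteq\cP_X$ have $|\cA|\ge\delta|\cP_X|$. By Lemma \ref{primes}(i), at most $(\delta/2+o(1))X/\log X$ elements of $\cP_X$ lie in a bad class or in $[\delta X/4]$. So some good class contains at least $\delta X/(3\varphi(W)\log X)$ elements of $\cA$ exceeding $\delta X/4$. Take its chart, put $N=\lfloor(h(X)-u)/M\rfloor\sim c_hX^d/M$, and let $f$ be the part of $\nu$ that comes from primes in $\cA$. Then
\[
\sum_nf(n)\ge(1+o(1))\frac{\delta X}{3\varphi(W)\log X}\cdot\frac{\varphi(W)}{M}\,dc_h\Big(\frac{\delta X}4\Big)^{d-1}\log X\ge\gamma N.
\]

Apply Lemma \ref{model} to $\nu=f+(\nu-f)$, and let $F$ be the model of $f$. We have $0\le F\le2$ and $\sum_nF(n)\ge\gamma N$, so the set
\[
\{n\in(-N,2N]:F(n)\ge\gamma/6\}
\]
has at least $\gamma N/4$ elements. Since $a_1+\cdots+a_s=0$, we may translate this set into $[3N]$ and apply Theorem \ref{FGR}(ii). This gives $\Phi(F,\ldots,F)\ge c_1N^{s-1}$, where $c_1>0$ depends only on $\ba$ and $\gamma$. As $\eta$ is small, \eqref{transfer} yields $\Phi(f,\ldots,f)\ge c_1N^{s-1}/2$.

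Each contributing tuple gives primes $p_i\in\cA$ with $h(p_i)=u+Mn_i$. These solve \eqref{homog}, because the $a_i$ sum to zero. Removing the weights as in \eqref{unweight}, we conclude that $R(\cA)\gg_\delta X^{s-d}(\log X)^{-s}$.
\end{proof}

\end{document}
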